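# Bias-Aware Filters: Robust Mean Estimation in One Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Robust mean estimation asks for the mean of $d$-dimensional data after an adversary has replaced an $\epsilon$ fraction of the points. The known estimators with near-linear memory either make many passes or require i.i.d. points. Diakonikolas, Kane, Pensia and Pittas (ICML 2022) asked whether one pass and $\tilde O_\epsilon(d)$ memory suffice when the adversary chooses both the outliers and the order of the stream. They left even subquadratic memory open.

We show that they suffice. For Gaussian data with identity covariance we obtain error $O(\epsilon\sqrt{\log(1/\epsilon)})$ in one pass, with memory and sample size both near-linear in $d$. For arbitrary data with covariance at most $\sigma^2I$ we obtain error $\sigma\sqrt\epsilon$ times a polylogarithmic factor. The method treats the spectrum of a matrix much as Chen and Zhang's bias-aware sketches treat the coordinates of a vector.

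## 1 Introduction

Large datasets often contain corrupted records, and they often have to be read as streams. Let $x_1,\dots,x_n\in\mathbb R^d$ be a stream produced in two steps. (1) *Corruption.* An adversary inspects $n$ clean points with mean $\mu$ and replaces up to $\epsilon n$ of them by arbitrary vectors. (2) *Ordering.* The adversary lists the resulting points in any order. The adversary knows the algorithm but not its random bits. We call the unchanged points *inliers* and the others *outliers*.

We want an estimate $\hat\mu$ with three properties.

- *Accuracy.* The error $\|\hat\mu-\mu\|$ is comparable to that of efficient offline estimators.
- *Compactness.* The memory is not much larger than the $d$ numbers needed to write the answer.
- *Efficiency.* The stream is read once, in time near-linear in $nd$.

**Filters.** The standard offline method finds a direction of unusually large variance, discards the points that are extreme in that direction, and repeats [7]. Its error is $O(\epsilon\sqrt{\log(1/\epsilon)})$ for samples from $\mathcal N(\mu,I)$, and $O(\sigma\sqrt\epsilon)$ when the covariance is at most $\sigma^2I$ [8].

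Diakonikolas, Kane, Pensia and Pittas [11] implemented this method in one pass and near-linear memory, provided that all points, including the outliers, are i.i.d. For Gaussians they use $\tilde O(d^2/\epsilon^2)$ samples. Against the adversary above they need polylogarithmically many passes. They asked whether the quadratic sample size can be reduced, and they posed the following problem.

> *Is robust mean estimation possible in one pass and $\tilde O_\epsilon(d)$ memory when both the outliers and the order are adversarial?*

**Bias-Aware Filters.** Chen and Zhang [4] observed that a vector with a heavy tail may have a very light tail once a common offset, the *bias*, is removed. By linearity the bias can be subtracted inside a sketch. The error then depends only on what remains after removing the bias and a few large coordinates, the *head*.

Second-moment matrices of Gaussian data have this shape. A large set of inliers, even one selected by the adversary, has a spectrum such as
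$$(\mathbf 9,\ \mathbf 4,\ 1.001,\ 1.000,\ \dots,\ 0.999).$$
The bias is $1$ and the head is short. Our one-pass tools lose logarithmic factors in the spectral norm. Multiplying the bias by such a factor would rule out a dimension-free error, while multiplying the de-biased tail by it is harmless. We therefore subtract the bias inside our sketches, store the head as a subspace of small dimension, and filter on the tail.

**Our Contributions.** Let $\ell=\lceil\log_2(nd)\rceil+2$.

1. For Gaussian inliers we answer the question positively (Theorem 7). Once $n\ge d(\ell/\epsilon)^{C}$, one pass and $d(\ell/\epsilon)^{O(1)}$ memory give
$$\|\hat\mu-\mu\|=O\big(\epsilon\sqrt{\log(1/\epsilon)}\big).$$
This also lowers the dependence of the sample size in [11] on $d$ from quadratic to near-linear.
2. For arbitrary inliers with covariance at most $\sigma^2I$, one pass and $d\,\ell^{O(1)}$ memory give error $\sigma\sqrt\epsilon\,\ell^{O(1)}$ (Theorem 6).
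3. Both results rest on two online filters, which accept or reject each point on arrival and bound the spectrum of the accepted points (Theorems 4 and 5).

**Remark 1.** We count memory in real numbers. The algorithms use only arithmetic, square roots, comparisons and random bits, and they are given $n$, $\epsilon$ and $\sigma$. The exponents in our bounds are large. In particular, we do not reach the optimal $\epsilon^{-2}$ dependence of the Gaussian sample size. We also do not know whether the factor $\ell^{O(1)}$ in the second error bound is necessary.

## 2 Related Work

Efficient robust estimation in high dimension began with Diakonikolas et al. [7] and Lai, Rao and Vempala [17]. Statistical query lower bounds [12] indicate that $O(\epsilon\sqrt{\log(1/\epsilon)})$ is the best Gaussian error achievable in polynomial time. Cheng, Diakonikolas and Ge [5] and Dong, Hopkins and Li [13] obtained near-linear running time by treating many directions at once, but they store the data. Treating a subspace of small dimension separately from its complement is an offline technique of [9], which we also use.

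The closest work is [11], described above. In our model, the one-pass alternative known to us is to store a uniform sample and run an offline estimator. For constant $\epsilon$, this needs order $d^2$ memory to reach constant error.

Price and Xun [19] showed that a variant of Oja's algorithm finds the top eigenvector of an adversarial stream in near-linear space, if the top two eigenvalues differ by a polylogarithmic factor. Like them, we control an online iteration through a dyadic decomposition of time. We cannot assume a spectral gap, since the outliers shape the spectrum.

Several ingredients come from other areas. The unit in our first filter is a form of the least-mean-squares rule [21], whose contraction properties are classical [15]. Lemma 4 is an elementary relative of the multivariate Golden–Thompson inequalities [14, 20], which suggested it. Using a fresh sketch for each block is the sketch switching of Ben-Eliezer et al. [2].

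The split into bias, head and tail and the subtraction of the bias inside a sketch have analogues in [4], from which we take the use of a median of logarithmically many samples to estimate an offset. That paper also estimates the mean of the least-variance set of $n-k$ scalars to within a constant times its standard deviation. Theorem 6 is a $d$-dimensional counterpart of that estimate for streams of points.

## 3 Preliminaries

Table 1 lists our notation.

| Symbol | Meaning |
|---|---|
| $\ell$ | $\lceil\log_2(nd)\rceil+2$ |
| $k$ | $\lfloor\epsilon n\rfloor$, the bound on the number of outliers |
| $G$ | the set of positions of the inliers |
| $\lVert\cdot\rVert$ | Euclidean norm of a vector, spectral norm of a matrix |
| $\lVert\cdot\rVert_F,\ \lVert\cdot\rVert_*$ | Frobenius norm, nuclear norm |
| $\Sigma_S(y)$ or $\Sigma_S$ | $\sum_{t\in S}y_ty_t^\top$ |
| $D_S$ | the diagonal $0/1$ matrix that keeps the indices in $S$ |
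| $P_V$ | orthogonal projection onto the subspace $V$ |
| $\mathcal T(A)$ | the lower triangular part of $A$, with its diagonal halved |

*Table 1: Notation.*

The letter $C$ denotes a sufficiently large constant, which may differ between uses, and $\epsilon_0$ is a sufficiently small positive constant. "With high probability" (w.h.p.) means with failure probability at most $2^{-c\ell}$, where the constant $c$ can be made as large as we wish. We take union bounds over $2^{O(\ell)}$ such events without comment.

**Sign matrices.** A *sign matrix of accuracy $\gamma$* has $r=\lceil C\ell/\gamma^2\rceil$ columns and independent uniform entries $\pm r^{-1/2}$.

**Theorem 1** ([1], with polarization). *If $\Phi$ is a sign matrix of accuracy $\gamma\in(0,1)$ and $v,w$ are fixed vectors, then w.h.p. $|\langle\Phi^\top v,\Phi^\top w\rangle-\langle v,w\rangle|\le\gamma\|v\|\|w\|$.*

**Gaussian matrices.**

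**Theorem 2** (see [6]). *Let $Z$ be an $s\times d$ standard Gaussian matrix and let $a\ge0$. Each of the following events has probability at most $e^{-a^2/2}$:*

- *$\|Z\|>\sqrt s+\sqrt d+a$;*
- *for $s\ge d$, the least singular value of $Z$ is below $\sqrt s-\sqrt d-a$;*
- *$Z$ is at Frobenius distance more than $a$ from a given closed set of Gaussian measure at least $1/2$.*

**Offline estimation.** Let $\rho\ge\epsilon$. A finite multiset is *$(\epsilon,\rho)$-stable* about $\mu$ if every subset containing at least a $1-\epsilon$ fraction of it has two properties: its mean is within $\rho$ of $\mu$, and its average of $(x-\mu)(x-\mu)^\top$ is within $\rho^2/\epsilon$ of $I$ in spectral norm.

**Theorem 3** ([7]; see [10] for this form). *There are a constant $C_0$ and a polynomial-time algorithm with the following property for all sufficiently small $\epsilon$. If at least a $1-\epsilon$ fraction of its input points form a $(C_0\epsilon,\rho)$-stable set about $\mu$, then its output is within $O(\rho)$ of $\mu$.*

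**Two classical inequalities.** Bernstein's inequality [3] states that a real polynomial $f$ of degree at most $\ell$ with $|f|\le M$ on $[-a,a]$ satisfies $|f'(0)|\le\ell M/a$. We also need the standard bound on triangular truncation [16].

**Lemma 1.** *If $A$ is an $N\times N$ matrix and $N\le n$, then $\|\mathcal T(A)\|\le\ell\|A\|$.*

*Proof.* Halve the index range recursively. This writes the strictly lower triangular part as a sum of $\lceil\log_2N\rceil$ matrices. Each consists of submatrices of $A$ on disjoint rows and disjoint columns, and so has norm at most $\|A\|$. The diagonal also has norm at most $\|A\|$. ∎

## 4 Bias-Aware Filters

In this section $y_1,\dots,y_N\in\mathbb R^d$ is a fixed stream with $N\le n$. A *filter* accepts or rejects each point when it arrives.

### 4.1 Warm Up

Two natural approaches run into difficulties.

**Replacing passes by pieces of the stream.** For i.i.d. points, a new piece of the stream is as good as a new pass. Under adversarial order, a suspicious direction in one piece may be unrelated to the next piece.

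**Filtering with a sketch of the accepted points.** One could sketch the accepted points and use that sketch to test the next point. The sketched matrix then depends on the sketch's own random bits, and Theorem 1 no longer applies.

**Our approach.** The first filter gives each point a random label and predicts the labels by online linear regression. It discards the points with large predictions, uses the remaining predictions as new labels, and repeats. Discarding makes the labels shrink geometrically, whereas a large eigenvalue among the survivors would keep them from shrinking. All repetitions run during the same pass, and each test has its own random labels.

This filter loses a polylogarithmic factor. The second filter uses it only to make each short block of the stream contribute little. It then subtracts the bias and controls the sum over the blocks through time-ordered products.

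### 4.2 Filtering with a Spectral Guarantee

#### 4.2.1 Algorithms

Let $Y$ be the $N\times d$ matrix with rows $y_t^\top$, and let $K=6\ell$. For $S\subseteq[N]$ and a step size $\eta>0$, define
$$L_S=\mathcal T(D_SYY^\top D_S),\qquad H_S=I-(I+\eta L_S)^{-1}=\eta L_S(I+\eta L_S)^{-1}.$$
The matrix $H_S$ maps labels to predictions. It is lower triangular and satisfies $H_S=D_SH_SD_S$. We state the algorithms with these matrices and give the online implementation after the correctness proof.

> **Algorithm 1: Halve$(\Lambda,m)$**, applied to the points in a set $S_0$.
>
> 1. Set $\eta=4K/\Lambda$ and $M_0=I_N$.
> 2. For $h=1,\dots,K$:
>    - Set $M_h=H_{S_{h-1}}M_{h-1}$.
>    - Draw a fresh sign matrix $\Phi_h$ with $N$ rows and accuracy $1/2$.
>    - Let $S_h$ consist of those $t\in S_{h-1}$ for which row $t$ of $M_h\Phi_h$ has squared norm at most $N2^{-h}/(4m)$.
> 3. Accept $S_K$.

> **Algorithm 2: Sieve$(\lambda,m,\alpha)$.**
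>
> 1. Set $\Lambda_*=2^{10}K^3\ell^2\lambda/\alpha$. Reject every point with $\|y_t\|^2>\lambda$.
> 2. Send the remaining points through Halve$(2^i\Lambda_*,m)$ for $i=\ell-1,\dots,0$ in turn.

**Theorem 4.** *Let $\lambda>0$, $m\ge1$ and $0<\alpha\le1$. Suppose that $G\subseteq[N]$ omits at most $m$ positions and that $\|\Sigma_G\|\le\lambda$. Then w.h.p. the set $A$ accepted by Sieve satisfies*
$$\|\Sigma_A\|=O(\ell^5\lambda/\alpha),\qquad|G\setminus A|\le\alpha m.$$
*The memory and the time per point are $O(d\ell^4)$.*

#### 4.2.2 Analysis

**Correctness.** If $v=(I+\eta L_S)e$, then $H_Sv=\eta L_Se$. Since $L_S+L_S^\top=D_SYY^\top D_S$,
$$\|v\|^2=\|e\|^2+\|H_Sv\|^2+\eta\|Y^\top D_Se\|^2.$$
Therefore
$$\|H_S\|\le1,\qquad\|(I+\eta L_S)^{-1}\|\le1.\tag{1}$$

The first lemma shows that the labels shrink and that few inliers are lost.

**Lemma 2.** *Let $G$ be as in Theorem 4. Suppose that $\|\Sigma_{S_0}\|\le2\Lambda$ and $\rho:=32K^2\ell^2\lambda/\Lambda\le1/4$. Then w.h.p. Halve rejects at most $16K\rho m$ points of $G$, and $\|D_{S_h}M_h\|_F^2\le N2^{-h}$ for $0\le h\le K$.*

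*Proof.* For $S\subseteq S_0$ we have $D_GL_S=\mathcal T(D_{G\cap S}YY^\top D_S)$. Lemma 1 and (1) give
$$\|D_GH_S\|^2\le\eta^2\ell^2\cdot\lambda\cdot2\Lambda=\rho.$$
The matrix $M_h$ is independent of $\Phi_h$. So w.h.p. every squared row norm of $M_h\Phi_h$ is within a factor $2$ of the corresponding squared row norm of $M_h$.

We use induction on $h$, the case $h=0$ being clear. Put $\nu=N2^{-(h-1)}$, so that the threshold in step $h$ is $\nu/(8m)$. Since $M_h=H_{S_{h-1}}D_{S_{h-1}}M_{h-1}$, we have $\|D_GM_h\|_F^2\le\rho\nu\le\nu/4$.

At most $m$ surviving rows lie outside $G$, and each has squared norm at most $\nu/(4m)$. Thus $\|D_{S_h}M_h\|_F^2\le\nu/2$.

A row rejected in step $h$ has squared norm at least $\nu/(16m)$. So at most $16\rho m$ points of $G$ are rejected in this step. ∎

The second lemma shows that small labels certify a small spectrum.

**Lemma 3.** *If $\|\Sigma_{S_0}\|\le2\Lambda$ and $\|D_{S_K}M_K\|_F^2\le N2^{-K}$, then $\|\Sigma_{S_K}\|\le\Lambda$.*

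*Proof.* Otherwise there is a unit vector $b\in\mathbb R^N$ supported on $S_K$ with $\|Y^\top b\|^2>\Lambda$. Put $a_h=(I+\eta L_{S_h})b$. The sets $S_h$ are nested and contain the support of $b$, so
$$D_{S_h}a_{h-1}=a_h,\qquad H_{S_h}a_h=a_h-b.$$
It follows that $M_1a_0=a_0-b$ and $H_{S_h}a_{h-1}=a_h-b$. By (1) and induction, $\|M_ha_0-a_{h-1}\|\le h$ for $1\le h\le K$. Hence
$$\langle b,M_Ka_0\rangle\ge\langle b,a_{K-1}\rangle-K=1+\tfrac\eta2\|Y^\top b\|^2-K>K+1.$$

On the other hand, Lemma 1 gives $\|a_0\|\le1+2\eta\ell\Lambda=1+8K\ell$. Also $\sqrt{N2^{-K}}\le2^{-5\ell/2}\le1/(8\ell)$, because $\ell\ge2$. Therefore
$$\langle b,M_Ka_0\rangle\le\|D_{S_K}M_K\|_F\,\|a_0\|\le K+1,$$
a contradiction. ∎

*Proof of Theorem 4.* Every inlier has $\|y_t\|^2\le\lambda$, so Step 1 rejects no inlier. The points that remain have $\|\Sigma\|\le N\lambda\le2^\ell\Lambda_*$.

Apply Lemmas 2 and 3 to the calls in turn. The input of each call is independent of its own random bits. Call $i$ has $\rho=\alpha2^{-i}/(32K)$, so it rejects at most $\alpha m2^{-i-1}$ inliers and leaves norm at most $2^i\Lambda_*$. The losses sum to at most $\alpha m$, and the final norm is at most $\Lambda_*$. ∎

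**Complexities.** We can apply $H_S$ to a stream of labels $v_t$ while storing one vector $w\in\mathbb R^d$, initially zero. At a position $t\notin S$ we output $0$. At a position $t\in S$ we compute
$$e_t=\frac{v_t-\eta\langle y_t,w\rangle}{1+\eta\|y_t\|^2/2},$$
output $v_t-e_t$, and add $e_ty_t$ to $w$. This is forward substitution in $(I+\eta L_S)e=v$.

A chain of $h$ such units produces one column of $M_h\Phi_h$. Row $t$ of $\Phi_h$ is drawn at time $t$ and is fed to its chains whether or not the point is accepted. These chains need the membership of $t$ only in $S_0,\dots,S_{h-1}$, so all decisions about $y_t$ are made on arrival.

There are $\ell$ calls, each with $O(K^2\ell)$ units. This gives the stated bounds.

**Remark 2.** Without any discarding, the same units estimate the spectral norm. Let $H=H_{[N]}$. If $\eta\|Y\|^2\ge4K$, take $b$ to be a top unit eigenvector of $YY^\top$ and $a=(I+\eta L_{[N]})b$. Then $\|a\|\ge2K$ and $\|H^Ka-a\|\le K$, so $\|H^K\|_F\ge1/2$. If $\eta\|Y\|^2\le1/(2\ell)$, then $\|H\|\le1/2$, so $\|H^K\|_F\le\sqrt N2^{-K}$.

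A sign matrix distinguishes the two cases. For polynomially bounded integer entries, trying $O(\ell)$ values of $\eta$ approximates $\|Y\|$ within a factor $O(\ell)$. This takes one pass over the rows and $O(d\ell^3)$ memory, and needs no spectral gap.

### 4.3 Filtering with a Bias-Aware Guarantee

#### 4.3.1 Algorithms

Fix a bias $\beta\in[0,1]$ and an accuracy $\delta\in(0,1)$. Set
$$\gamma=\frac{\delta}{120\ell},\qquad T=\Big\lceil\frac{C\ell^{10}}{\delta^2\gamma^2}\Big\rceil,\qquad q=\Big\lceil\frac{4\ell T}{\delta}\Big\rceil,$$
and assume that $N\ge q$.

**Definition 1.** A set $G\subseteq[N]$ is *$(\beta,\delta)$-biased* if $|G|\ge N/q$ and every $S\subseteq G$ with $|S|\ge N/q$ has a decomposition
$$\Sigma_S/|S|=\beta I+E+E',\qquad\|E\|_F\le1,\quad\|E'\|\le\gamma.$$

Here $E$ is the head and $E'$ is the tail. Both may depend on $S$.

The algorithm cuts the stream into $T$ consecutive blocks, each of at most $2N/T$ points. Block $j$ determines a symmetric $d\times d$ matrix $F_j$. For $1\le h\le\ell$, define the time-ordered products
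$$B_{0,j}=d^{-1/2}I,\qquad B_{h,0}=0,\qquad B_{h,j}=B_{h,j-1}+F_jB_{h-1,j-1}.\tag{2}$$
Only sketches of these matrices are stored.

> **Algorithm 3: Debias$(\beta,\delta)$.**
>
> Draw independent sign matrices $\Phi_1,\Psi_1,\dots,\Phi_T,\Psi_T$ with $d$ rows and accuracy $\gamma/q$. Maintain the product of each $B_{h,j}$ with each of them. In block $j$, write $B_h=B_{h,j-1}$ and do the following.
>
> 1. Let $V_j$ be the span of the columns of $B_0\Phi_j,\dots,B_\ell\Phi_j$, and let $Q=I-P_{V_j}$.
> 2. Send the block through Sieve$(6N/T,\ \text{block length},\ \delta/2)$. Call the accepted set $U_j$.
> 3. For $1\le h\le\ell$, put $\hat W_h=QB_h\Psi_j\Psi_j^\top B_{h-1}^\top Q$ and $\hat s_h(y)=y^\top\hat W_hy-\beta\operatorname{tr}\hat W_h$. Accept
> $$A_j=\{t\in U_j:\ |\hat s_h(y_t)|\le3\gamma\text{ for all }h\}.$$
> 4. Update the sketches by (2), using the de-biased matrix
> $$F_j=\frac1{15\gamma N}\,Q\big(\Sigma_{A_j}-\beta|A_j|I\big)Q.$$
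>
> The accepted set is $A=\bigcup_jA_j$. Return $V=V_1+\dots+V_T$.

**Theorem 5.** *If $G$ is $(\beta,\delta)$-biased, then w.h.p. $|G\setminus A|\le\delta N$ and*
$$\Big|\sum_{t\in A}\big(\langle y_t,u\rangle^2-\beta\big)\Big|\le\delta N\qquad\text{for every unit vector }u\perp V.$$
*On every input, $\dim V\le(\ell/\delta)^{O(1)}$, and the memory and the time per point are $d(\ell/\delta)^{O(1)}$.*

Since $\delta=120\ell\gamma$, the logarithmic loss applies only to the tail.

#### 4.3.2 Analysis

**Correctness.** We first show that the time-ordered products control the sum of the $F_j$.

**Lemma 4.** *Let $T\le n$, and let $F_1,\dots,F_T$ be real symmetric matrices with $\|F_j\|\le T^{-1/2}$. If the matrices in (2) satisfy $\|B_{\ell,j}\|_F\le1$ for all $j$, then $\|\sum_jF_j\|\le8\ell$.*

*Proof.* Let $\Pi_j(z)=\sqrt d\sum_{h=0}^\ell z^hB_{h,j}$. Then $\Pi_0=I$ and
$$\Pi_j(z)=(I+zF_j)\Pi_{j-1}(z)-z^{\ell+1}\sqrt d\,F_jB_{\ell,j-1}.$$
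Take $z=\mathrm is$ with $s$ real and $|s|\le1/2$. As $F_j$ is symmetric, $\|I+\mathrm isF_j\|\le(1+1/T)^{1/2}$. Any product of at most $T$ such factors has norm at most $2$. The subtracted terms have total norm at most $2^{-\ell}\sqrt{dT}\le1$. Hence $\|\Pi_T(\mathrm is)\|\le4$.

For a real unit vector $u$, the function $f(s)=\operatorname{Im}\,u^\top\Pi_T(\mathrm is)u$ is a real polynomial of degree at most $\ell$. It is bounded by $4$ on $[-1/2,1/2]$, and $f'(0)=u^\top(\sum_jF_j)u$. Bernstein's inequality gives $|f'(0)|\le8\ell$. ∎

Next we show that the tests keep these products small and reject few inliers.

**Lemma 5.** *Suppose that $G$ is $(\beta,\delta)$-biased. Then w.h.p. $|G\setminus A|\le\delta N$, and for all $j$ and all $h\ge1$,*
$$\|F_j\|\le\frac1{15\sqrt T},\qquad\|B_{h,j}\|_F^2\le\frac jT.$$

*Proof.* The inliers of a block lie in some $S\subseteq G$ with $N/q\le|S|\le2N/T$. Definition 1 gives $\|\Sigma_S\|\le3|S|\le6N/T$, so Theorem 4 applies to every block. The calls to Sieve reject at most $\delta N/2$ inliers in total. By the choice of $T$,
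$$\|\Sigma_{U_j}\|+|U_j|=O\Big(\frac{\ell^5N}{\delta T}\Big)\le\frac{\gamma N}{\sqrt T}.\tag{3}$$
This proves the bound on $\|F_j\|$.

We prove the bound on $B_{h,j}$ by induction on $j$. At the start of block $j$, all the $B_h$ have Frobenius norm at most $1$. Define the exact scores by
$$W_h=QB_hB_{h-1}^\top Q,\qquad s_h(y)=y^\top W_hy-\beta\operatorname{tr}W_h.$$
Then $\|W_h\|_*\le1$.

*The head barely affects the scores.* The $B_h$ are independent of $\Phi_j$. Apply Theorem 1 to every pair consisting of a row of $B_h$ and a row of $B_{h-1}$. This gives
$$\|B_hB_{h-1}^\top-B_h\Phi_j\Phi_j^\top B_{h-1}^\top\|_F\le\gamma.$$
Since $QB_h\Phi_j=0$, it follows that $\|W_h\|_F\le\gamma$. So every $S\subseteq G$ with $|S|\ge N/q$ satisfies
$$\Big|\frac1{|S|}\sum_{t\in S}s_h(y_t)\Big|=|\langle W_h,E+E'\rangle|\le\|W_h\|_F+\gamma\|W_h\|_*\le2\gamma.\tag{4}$$

*The estimated scores are accurate.* The matrix $\Psi_j$ is independent of $Q$, $U_j$ and the $B_h$. By Theorem 1, with the trace handled one diagonal entry at a time,
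$$|\hat s_h(y_t)-s_h(y_t)|\le\frac\gamma q\Big(\|B_h^\top Qy_t\|\,\|B_{h-1}^\top Qy_t\|+1\Big).$$
Any $B$ with $\|B\|_F\le1$ satisfies $\sum_{t\in U_j}\|B^\top Qy_t\|^2\le\|\Sigma_{U_j}\|$. Cauchy–Schwarz and (3) now give
$$\sum_{t\in U_j}|\hat s_h(y_t)-s_h(y_t)|\le\gamma N/q.\tag{5}$$

*Few inliers fail the tests.* Suppose that at least $N/q$ inliers in $U_j$ had $\hat s_h>3\gamma$. By (5), their average exact score would exceed $2\gamma$, contradicting (4). The same argument applies to $\hat s_h<-3\gamma$. So Step 3 rejects at most $2\ell N/q\le\delta N/(2T)$ inliers in this block.

*The products grow slowly.* By the acceptance rule and (5),
$$|\langle B_h,F_jB_{h-1}\rangle|=\frac1{15\gamma N}\Big|\sum_{t\in A_j}s_h(y_t)\Big|\le\frac{6\gamma N/T+\gamma N/q}{15\gamma N}\le\frac7{15T}.$$
Therefore
$$\|B_{h,j}\|_F^2\le\|B_{h,j-1}\|_F^2+\frac{14}{15T}+\frac1{225T}\le\frac jT.$$
This completes the induction. Steps 2 and 3 together reject at most $\delta N$ inliers. ∎

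*Proof of Theorem 5.* Lemmas 4 and 5 give $\|\sum_jF_j\|\le8\ell$. A unit vector $u\perp V$ is fixed by the projection $Q$ of every block. Hence
$$\Big|\sum_{t\in A}\big(\langle y_t,u\rangle^2-\beta\big)\Big|=15\gamma N\,\Big|u^\top\sum_jF_j\,u\Big|\le120\ell\gamma N=\delta N.$$
The bound on $|G\setminus A|$ is part of Lemma 5. ∎

**Complexities.** Each sign matrix has $r=O(\ell q^2/\gamma^2)$ columns. We store $2T(\ell+1)$ sketches of size $d\times r$, and $\dim V\le T(\ell+1)r$. The scores are computed from the factors $QB_h\Psi_j$.

For each stored sketch $Z$, we accumulate $\sum_{t\in A_j}Qy_t(y_t^\top QZ)$ during the block. At the end of the block we subtract the bias term $\beta|A_j|QZ$ and rescale, which gives $F_jZ$. No $d\times d$ matrix is formed.

## 5 Robust Mean Estimation

### 5.1 Estimation under Bounded Covariance

#### 5.1.1 Algorithms

The filters need roughly centered points. If $c$ is the current center, every inlier carries the common offset $\mu-c$. When this offset is large, it forms the head of the second-moment matrix, and Debias returns a subspace that nearly contains it. We estimate the offset in that subspace by medians and subtract it.

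In the next algorithm, $q$ and $\gamma$ are the parameters of Section 4.3 for $\delta=1/100$.

> **Algorithm 4: Center$(\sigma)$**, on a stream of $N$ points.
>
> 1. If $N<4\ell q$, store the stream. Return a point that has more than half of the stream within distance $2\sigma\sqrt N$.
> 2. From the first $\lceil N/2\rceil$ points, draw $\ell+1$ independent batches of $C\ell$ uniform samples. Let $c$ be the coordinate-wise median of the first batch.
> 3. Read $\ell$ further segments of $N'=\lfloor N/(2\ell)\rfloor$ points each. For each segment:
>    - Run Debias$(0,1/100)$ on the points $(x_t-c)/R$, in parallel for all $R=2^i\sigma$ with $0\le i\le C\ell$. Let $V$ be the sum of the returned subspaces.
>    - Take an unused batch and an orthonormal basis of $V$. For each basis vector $u$, replace the $u$-component of $c$ by the median of $\langle x,u\rangle$ over the batch.
> 4. Return $c$.

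Lemma 6 below bounds the error of Center by $\kappa\sigma$ for a known $\kappa=\ell^{O(1)}$ with $\kappa\ge1$. If $k=0$, the empirical mean is exact, so assume that $k\ge1$.

> **Algorithm 5: Mean$(\epsilon,\sigma)$.**
>
> 1. For each $i\ge0$ with $n_i:=100k\cdot2^i<n$, compute $c_i$ by running Center$(\sigma\sqrt{n/n_i})$ on the first $n_i$ points.
> 2. Run Sieve$(4\kappa^2n\sigma^2,\,k,\,1/\ell)$ on the points $x_t-c_i$ with $n_i<t\le\min\{2n_i,n\}$.
> 3. Return the mean of all accepted $x_t$.

**Theorem 6.** *Let $\epsilon\le\epsilon_0$. Suppose that some set of at least $(1-\epsilon)n$ points of the stream has mean $\mu$ and empirical covariance at most $\sigma^2I$. Then, whatever the other points and the order, Algorithm 5 w.h.p. returns $\hat\mu$ with*
$$\|\hat\mu-\mu\|\le\sigma\sqrt\epsilon\cdot\ell^{O(1)}.$$
*It uses one pass, $d\,\ell^{O(1)}$ memory and $nd\,\ell^{O(1)}$ time.*

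#### 5.1.2 Analysis

**Correctness.** We begin with the center.

**Lemma 6.** *Suppose that $|G|\ge0.99N$ and $\|\Sigma_G(x-\mu)\|\le N\sigma^2$ for some vector $\mu$. Then w.h.p. Center returns $c$ with $\|c-\mu\|\le\kappa\sigma$, where $\kappa=\ell^{O(1)}$.*

*Proof.* Every inlier is within $\sigma\sqrt N$ of $\mu$. So in Step 1 every inlier qualifies as an output, and any point that qualifies is within $3\sigma\sqrt N\le\sigma\ell^{O(1)}$ of $\mu$. From now on assume that $N\ge4\ell q$. Then $N'\ge N/(4\ell)\ge q$.

*The medians.* Fix a unit vector $u$. A uniform point from the first half is an outlier with probability at most $0.02$. It is an inlier with $|\langle x-\mu,u\rangle|>5\sigma$ with probability at most $0.08$. So w.h.p. the median of a batch is within $5\sigma$ of $\langle\mu,u\rangle$.

Each batch is independent of the subspace on which it is used. Write $\Delta=\mu-c$. Initially $\|\Delta\|^2\le25d\sigma^2$, and each segment gives
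$$\|\Delta_{\rm new}\|^2\le\|P_{V^\perp}\Delta\|^2+25\sigma^2\dim V.\tag{6}$$
In particular, $\|\Delta\|^2\le25d\sigma^2(\ell+1)$ throughout. So whenever $\|\Delta\|\ge\sigma$, one of the guesses satisfies $\|\Delta\|\le R\le2\|\Delta\|$.

*Progress in a clean segment.* Call a segment *clean* if at least half of its points are inliers. At most $0.08\ell$ segments are not clean. Put $\tau=\sigma\sqrt{4\ell q}$, and consider a clean segment that starts with $\|\Delta\|\ge3\tau/\gamma$. Take the guess $R$ above and let $y_t=(x_t-c)/R$.

Let $S$ be a set of at least $N'/q$ inliers of the segment. The average of $(x_t-\mu)(x_t-\mu)^\top$ over $S$ has norm at most $\tau^2$. Hence the average of $x_t-\mu$ over $S$ has norm at most $\tau$. It follows that
$$\Big\|\frac{\Sigma_S(y)}{|S|}-\frac{\Delta\Delta^\top}{R^2}\Big\|\le\frac{2\tau}R+\frac{\tau^2}{R^2}\le\gamma.$$
The inliers of the segment are therefore $(0,1/100)$-biased, with head $\Delta\Delta^\top/R^2$.

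By Theorem 5, at least $N'/4$ inliers are accepted. For every unit $u\perp V$, their average of $\langle y_t,u\rangle^2$ is at most $1/25$. So their average of $\langle x_t-c,u\rangle$ is at most $R/5$ in absolute value, and
$$|\langle\Delta,u\rangle|\le R/5+\tau\le\|\Delta\|/2.$$

*Conclusion.* Choose $w=\sigma^2\ell^{O(1)}$ that bounds $(3\tau/\gamma)^2+25\sigma^2\dim V$ in every segment. By (6), every segment gives $\|\Delta_{\rm new}\|^2\le\|\Delta\|^2+w$, and every clean segment gives $\|\Delta_{\rm new}\|^2\le\|\Delta\|^2/4+w$. At the end,
$$\|\Delta\|^2\le25d\sigma^2\,4^{-0.9\ell}+\ell w\le\sigma^2\ell^{O(1)}.\qquad∎$$

*Proof of Theorem 6.* Each prefix of length $n_i$ contains at most $n_i/100$ outliers. Lemma 6 gives $\|c_i-\mu\|\le\kappa\sigma\sqrt{n/n_i}$.

Segment $i$ has at most $n_i$ points. Its inliers therefore satisfy
$$\|\Sigma(x-c_i)\|\le2n\sigma^2+2n_i\|c_i-\mu\|^2\le4\kappa^2n\sigma^2,$$
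and Theorem 4 applies. Let $A$ be the set of all accepted positions. There are at most $\ell$ segments, so $|G\setminus A|\le100k+k$. In particular, $|A|\ge n/2$.

Since $\sum_G(x_t-\mu)=0$, Cauchy–Schwarz gives
$$\Big\|\sum_{t\in A\cap G}(x_t-\mu)\Big\|=\Big\|\sum_{t\in G\setminus A}(x_t-\mu)\Big\|\le\sigma\sqrt{101kn}.$$
In segment $i$, the accepted outliers number at most $k$, and their matrix $\Sigma(x-c_i)$ has norm at most $n\sigma^2\ell^{O(1)}$. Their sum of $x_t-\mu$ thus has norm at most
$$\sigma\sqrt{kn}\,\ell^{O(1)}+k\|c_i-\mu\|\le\sigma\sqrt{kn}\,\ell^{O(1)}.$$
Adding these bounds and dividing by $|A|$ proves the error bound. ∎

**Complexities.** The algorithm runs at most $\ell$ copies each of Center and Sieve, side by side. Each copy of Center stores $O(\ell^2)$ samples and runs $O(\ell)$ copies of Debias with constant $\delta$, or else stores $\ell^{O(1)}$ points. The center $c_i$ is available before segment $i$ begins, so one pass suffices.

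### 5.2 Estimation for Gaussian Data

#### 5.2.1 Algorithms

For Gaussian inliers the bias of the spectrum is known. Subtracting it removes the logarithmic factors from the error.

> **Algorithm 6: Gaussian-Mean$(\epsilon)$.**
>
> 1. Compute $c$ by running Center$(C\sqrt\ell)$ on the first $100k$ points.
> 2. Set $R=C'\kappa\sqrt\ell$, where $C'$ is a sufficiently large constant. Run Debias$(R^{-2},\epsilon R^{-2})$ on the remaining $N=n-100k$ points $y_t=(x_t-c)/R$. Let $V$ be the returned subspace and $\bar x$ the mean of the accepted $x_t$.
> 3. During the same pass, store $s=(\ell/\epsilon)^{O(1)}$ independent uniform samples from the whole stream. At the end, project them onto $V$ and apply Theorem 3 with parameter $3\epsilon$, obtaining $\hat\mu_V$.
> 4. Return $\hat\mu=\hat\mu_V+P_{V^\perp}\bar x$.

**Theorem 7.** *Let $\epsilon\le\epsilon_0$ and $n\ge d(\ell/\epsilon)^C$. Draw $n$ independent points from $\mathcal N(\mu,I)$. Let an adversary who sees them replace up to $\epsilon n$ of them and choose the order. Then Algorithm 6 w.h.p. returns $\hat\mu$ with*
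$$\|\hat\mu-\mu\|=O\big(\epsilon\sqrt{\log(1/\epsilon)}\big).$$
*It uses one pass, $d(\ell/\epsilon)^{O(1)}$ memory and $nd(\ell/\epsilon)^{O(1)}$ time.*

The condition on $n$ holds for all $n\ge d\,(\log_2(2d)/\epsilon)^{C''}$, for a suitable constant $C''$.

#### 5.2.2 Analysis

**Correctness.** Let $\mu+z_t$ be the clean point that $x_t$ equals or replaces, and put $\xi=\epsilon\ln(1/\epsilon)$. The target error is $O(\sqrt{\epsilon\xi})$. The following properties do not depend on the order of the clean points.

**Lemma 7.** *W.h.p. the following hold.*

*(a) $\|\sum_tz_t\|\le\epsilon n$ and $\|\Sigma_{[n]}(z)-nI\|\le\epsilon n$.*

*(b) Every set $S$ of $O(k)$ positions has $\|\Sigma_S(z)\|=O(n\xi)$ and $\|\sum_{t\in S}z_t\|=O(n\sqrt{\epsilon\xi})$.*

*(c) For every $S$ with $|S|\ge d$, the matrix with rows $z_t^\top$, $t\in S$, can be written as $Z_1+Z_2$. Here all singular values of $Z_1$ are within $3\sqrt d$ of $\sqrt{|S|}$, and $\|Z_2\|_F=O(\sqrt{|S|\ell})$.*

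*Proof.* We apply Theorem 2 to the points in their original order. Part (a) follows because $n\ge C(d+\ell)/\epsilon^2$.

For (b), take $a^2=2k\ln(en/k)+C\ell$ and a union bound over the sets of size $k$. Each such set has $\|\Sigma_S(z)\|\le(\sqrt k+\sqrt d+a)^2=O(n\xi)$. A set of size $O(k)$ is covered by $O(1)$ such sets. The bound on the sum follows by Cauchy–Schwarz.

For (c), the matrices with singular values in the stated range have Gaussian measure at least $1-2e^{-2d}\ge1/2$. Apply the last part of Theorem 2 with $a^2=C|S|\ell$. Then take a union bound over the at most $n^{|S|}$ sets of each size. ∎

We now fix clean points with these properties, and we fix the adversary's stream. The next two lemmas bound the error outside and inside $V$.

**Lemma 8.** *W.h.p. $\|P_{V^\perp}(\bar x-\mu)\|=O(\sqrt{\epsilon\xi})$.*

*Proof.* By Lemma 7(b), the inliers among the first $100k$ points have $\|\Sigma(z)\|=O(k\ell)$. Lemma 6 therefore gives $\|\mu-c\|=O(\kappa\sqrt\ell)$.

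We next check Definition 1, with $\gamma$ and $q$ taken for $\delta=\epsilon R^{-2}$. Both $q$ and $1/\gamma$ are at most $(\ell/\epsilon)^{O(1)}$, so the assumption on $n$ ensures that $N/q\ge225d/\gamma^2$.

Let $S$ be a set of at least $N/q$ inliers. By Lemma 7(c), the matrix with rows $(x_t-c)^\top$, $t\in S$, equals $Z_1+Z_3$, where $Z_3=Z_2+\mathbf 1(\mu-c)^\top$. For large $C'$ we have $\|Z_3\|_F\le R\sqrt{|S|}/10$. Moreover,
$$\|Z_1\|\le4\sqrt{|S|},\qquad\big\|Z_1^\top Z_1/|S|-I\big\|\le15\sqrt{d/|S|}\le\gamma.$$
The terms of $\Sigma_S(y)/|S|$ that involve $Z_3$ have total Frobenius norm at most $0.8/R+0.01\le1$. The remaining term is within $\gamma$ of $R^{-2}I$. So the inliers are $(R^{-2},\epsilon R^{-2})$-biased.

By Theorem 5, the set $A\cap G$ omits only $O(k)$ of the $n$ positions, and every unit $u\perp V$ satisfies
$$\sum_{t\in A}\langle x_t-c,u\rangle^2\le|A|+\epsilon N\le(1+\epsilon)n.\tag{7}$$
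Put $a=\langle\mu-c,u\rangle$. By Lemma 7(a) and (b),
$$\sum_{t\in A\cap G}\big(\langle z_t,u\rangle+a\big)^2\ge n-O(n\xi)-|a|\cdot O\big(n\sqrt{\epsilon\xi}\big)+\frac{a^2n}2\ge n-O(n\xi)+\frac{a^2n}4.$$
Subtracting this from (7) gives
$$a^2=O(\xi),\qquad\sum_{t\in A\setminus G}\langle x_t-c,u\rangle^2=O(n\xi).$$
There are at most $k$ outliers. By Cauchy–Schwarz, $|\sum_{A\setminus G}\langle x_t-\mu,u\rangle|=O(n\sqrt{\epsilon\xi})$. Lemma 7(a) and (b) give the same bound for the sum over $A\cap G$. Dividing by $|A|\ge n/2$ finishes the proof. ∎

**Lemma 9.** *W.h.p. $\|\hat\mu_V-P_V\mu\|=O(\sqrt{\epsilon\xi})$.*

*Proof.* The stored sample is independent of $V$, so we may fix $V$. Let $p=(\ell/\epsilon)^{O(1)}$ bound its dimension, and let $G'$ be the set of inliers with $\|P_Vz_t\|^2\le2p/\epsilon$. Lemma 7(a) gives $\sum_t\|P_Vz_t\|^2\le2pn$. Hence $G'$ omits at most $2\epsilon n$ positions.

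Let $\theta=C\ln(1/\epsilon)$. By Lemma 7(b), for every unit $u$, fewer than $k$ clean points have $\langle z_t,u\rangle^2>\theta$. For unit $u\in V$, consider the three functions
$$\langle z_t,u\rangle,\qquad\langle z_t,u\rangle^2-1,\qquad\big(\langle z_t,u\rangle^2-\theta\big)_+.$$
By Lemma 7(a) and (b), their averages over $G'$ have absolute values $O(\sqrt{\epsilon\xi})$, $O(\xi)$ and $O(\xi)$, respectively.

On $G'$ these functions are bounded by $O(p/\epsilon)$ and are $O(p/\epsilon)$-Lipschitz in $u$. Take $s$ to be a sufficiently large polynomial in $p\ell/\epsilon$. W.h.p. at least $(1-3\epsilon)s$ of the samples lie in $G'$. Apply Hoeffding's inequality on a net of the unit sphere of $V$ with mesh $\epsilon^2/(Cp)$. It shows that w.h.p. the averages over these samples are within $\epsilon$ of the averages over $G'$, for all unit $u\in V$.

The bound on the third function shows that any $O(\epsilon)$ fraction of these samples contributes $O(\epsilon\theta+\xi)=O(\xi)$ to the second moment in direction $u$. By Cauchy–Schwarz, it contributes $O(\sqrt{\epsilon\xi})$ to the mean. The projected samples from $G'$ are thus $(3C_0\epsilon,O(\sqrt{\epsilon\xi}))$-stable about $P_V\mu$, and Theorem 3 applies. ∎

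*Proof of Theorem 7.* We have $\hat\mu-\mu=(\hat\mu_V-P_V\mu)+P_{V^\perp}(\bar x-\mu)$. Lemmas 8 and 9 bound both terms by $O(\sqrt{\epsilon\xi})=O(\epsilon\sqrt{\log(1/\epsilon)})$. ∎

**Complexities.** Debias runs with $1/\delta=R^2/\epsilon=\ell^{O(1)}/\epsilon$, so it needs $d(\ell/\epsilon)^{O(1)}$ memory and time per point. The sample occupies $sd$ numbers. The offline estimator receives $s$ points in dimension at most $p$, so its time and memory are $(\ell/\epsilon)^{O(1)}$.

## 6 Conclusion

One pass and near-linear memory suffice for robust mean estimation when an adversary chooses both the outliers and the order. For Gaussian data the error matches that of the efficient offline estimators, and the sample size is near-linear in the dimension. The dimension-free error comes from making the filter bias-aware, so that its logarithmic loss applies only to the de-biased tail of the spectrum. It remains open to obtain the optimal dependence on $\epsilon$, and to decide whether bounded covariance alone permits dimension-free error in this model.
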